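# Formation of an Energy Sink after Blow-up in the Plecháč–Šverák Model of the Navier–Stokes Equations in Dimensions $n\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial vector fields solving
$$u_t+a(u\cdot\nabla)u+\tfrac{1-a}{2}\nabla|u|^2+\tfrac12(\operatorname{div}u)u=\Delta u+\kappa\nabla\operatorname{div}u$$
in $\mathbb R^n$, a system with the scaling and the energy identity of the Navier–Stokes equations. Such solutions are smooth for $n\le4$ and can blow up for $n\ge5$. For $n\ge5$ we show that each smooth, compactly supported radial datum has exactly one radial Leray–Hopf solution, and that its energy equality can fail. Every inward pointing datum has a critical amplitude. Below it the solution is smooth. At it the solution blows up but keeps the energy equality. Above it the solution is of size $|x|^{-(n-1)/3}$ near the origin during a time interval and loses energy there. The fraction of the initial energy lost in this way can be arbitrarily close to one. Uniqueness fails if the energy inequality is imposed only from the initial time.

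**Keywords:** Navier–Stokes model, energy equality, anomalous dissipation, continuation after blow-up, uniqueness

**MSC (2020):** 35B44, 35Q35 (primary); 35A02, 35B51, 35D30, 35K40 (secondary)

## 1 Introduction

The weak solutions of the Navier–Stokes equations constructed by Leray [15] and Hopf [9] come with an energy inequality. Equality holds under additional regularity assumptions ([16], [3]), and its possible failure is measured by the defect distribution of Duchon and Robert [5]. It is a long-standing question whether an unforced flow with smooth data can lose more energy than viscosity accounts for (see [4] for examples with singular forces and [17] for recent work in three dimensions).

We answer this question for the system
$$\begin{cases}u_t+a(u\cdot\nabla)u+\frac{1-a}{2}\nabla|u|^2+\frac12(\operatorname{div}u)u=\Delta u+\kappa\nabla\operatorname{div}u,& x\in\mathbb R^n,\ t>0,\\ u(x,0)=u_0(x),&x\in\mathbb R^n,\end{cases}\tag{1.1}$$
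where $n\ge5$, $a\in[0,1]$ and $\kappa\ge0$. We assume that
$$u_0\in C_c^\infty(\mathbb R^n;\mathbb R^n)\ \text{is radial, that is, of the form } f(|x|)\,x/|x|.\tag{1.2}$$

Plecháč and Šverák [18] proposed (1.1) as a model with the same scaling and energy identity as the Navier–Stokes equations (see also [21]). For $a=1$ it is Temam's penalty approximation [24], whose limit $\kappa\to\infty$ is studied in [20]. In contrast to Tao's averaged equation [22], it is local. For $n=3$, $a=1$ and $\kappa=0$, Hounkpe [10] established a partial regularity theory of Caffarelli–Kohn–Nirenberg type.

For $n\le4$, data as in (1.2) give global bounded solutions ([18]; see [10] for a local result). For $n\ge5$, numerical evidence of blow-up was given in [18]. Jin and Zhou [11] proved blow-up for the case $a=\frac12$, whose radial form is the same as for all other $a$. Plecháč and Šverák also found *stationary* weak solutions in a ball, sustained by inflow through the boundary, which behave like $|x|^{-(n-1)/3}$ and violate the local energy identity. To our knowledge, it has remained open whether such a loss of energy can arise from smooth data, and whether the continuation past blow-up is unique.

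We use the following solution concepts.

**Definition 1.1.** A *radial weak solution* of (1.1) is a bounded, weakly continuous map $u:[0,\infty)\to L^2(\mathbb R^n;\mathbb R^n)$ with radial values such that $u(0)=u_0$, $\nabla u\in L^2(\mathbb R^n\times(0,\infty))$, and the differential equation holds in distributions. It is a *Leray–Hopf solution* if
$$\tfrac12\|u(t)\|_2^2+\int_s^t\big(\|\nabla u\|_2^2+\kappa\|\operatorname{div}u\|_2^2\big)\le\tfrac12\|u(s)\|_2^2\tag{1.3}$$
for $s=0$, for almost every $s>0$, and for all $t>s$. It satisfies the *energy equality* if (1.3) is an equality for all $0\le s<t$. It *blows up at time $T<\infty$* if $T$ is the supremum of all $t$ for which $u$ is bounded in $\mathbb R^n\times[0,t]$.

Let $\omega_n$ be the area of the unit sphere in $\mathbb R^n$. Our first theorem gives uniqueness and identifies the energy defect.

**Theorem 1.2.** *Let $n\ge5$ and assume (1.2). Then (1.1) has exactly one radial Leray–Hopf solution $u$. It is smooth for $x\neq0$, and smooth in all of $\mathbb R^n$ for small and for large $t>0$. The function $|x|^{(n-1)/3}|u|$ is bounded, the limit*
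$$\Theta(t):=\lim_{x\to0}|x|^{\frac{n-1}{3}}|u(x,t)|$$
*exists for every $t\ge0$, and in distributions*
$$\partial_t\tfrac{|u|^2}{2}+\operatorname{div}\Big(\tfrac{|u|^2}{2}u-\nabla\tfrac{|u|^2}{2}-\kappa u\operatorname{div}u\Big)+|\nabla u|^2+\kappa(\operatorname{div}u)^2=-\tfrac{\omega_n}{2}\Theta(t)^3\delta_0.\tag{1.4}$$
*For all $0\le s<t$, the right side of (1.3) exceeds the left side by $\frac{\omega_n}{2}\int_s^t\Theta^3$.*

The main result is that this defect occurs, and that it accompanies blow-up for all but exceptional data.

**Theorem 1.3.** *Let $n\ge5$, and let $u_0\not\equiv0$ satisfy (1.2) and $x\cdot u_0\le0$. Let $u^\lambda$ be the radial Leray–Hopf solution with datum $\lambda u_0$. Then there is $\lambda_*\in(0,\infty)$ with the following properties.*

1. *If $0<\lambda<\lambda_*$, then $u^\lambda$ is bounded and smooth in $\mathbb R^n\times(0,\infty)$.*
2. *If $\lambda=\lambda_*$, then $u^\lambda$ blows up at some time $T_*<\infty$ and satisfies the energy equality.*
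3. *If $\lambda>\lambda_*$, then there is $c>0$ such that*
$$|u^\lambda(x,t)|\ge c|x|^{-\frac{n-1}{3}}\qquad\text{for }0<|x|<c\text{ and }|t-T_*|<c.\tag{1.5}$$
*No radial weak solution with datum $\lambda u_0$ satisfies the energy equality.*

*Moreover, among all radial fields in $C^\infty$ supported in a given closed ball centered at the origin, with no sign condition, those whose solution blows up but satisfies the energy equality form a closed, nowhere dense set.*

The loss can be almost total, and the times $s>0$ in (1.3) are needed for uniqueness.

**Theorem 1.4.** *Let $n\ge5$.*

1. *For each $\eta\in(0,1)$ there is $u_0\not\equiv0$ as in (1.2) with $\frac{\omega_n}{2}\int_0^\infty\Theta^3\ge(1-\eta)\cdot\frac12\|u_0\|_2^2$.*
2. *In case 3 of Theorem 1.3, there are uncountably many radial weak solutions with datum $\lambda u_0$ which satisfy (1.3) for $s=0$ and all $t>0$ but violate the local energy inequality.*

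**Remarks.**

(i) The condition $n\ge5$ in Theorems 1.3 and 1.4 is sharp, by the regularity result in [18].

(ii) The energy inequality with $s=0$ alone is the admissibility condition used, for instance, in [1]. Hounkpe [10] points out that for $n=3$ it is unknown whether every weak solution of the model satisfies the local energy inequality. Theorem 1.4 shows that this fails for $n\ge5$.

(iii) Our results concern (1.1). We make no claim about the incompressible Navier–Stokes equations, or about uniqueness among nonradial solutions.

### 1.1 Ideas and results on the level of the scalar equation

Throughout, we write
$$\alpha:=\frac{n-1}{3}>1,\qquad \sigma:=2\alpha(\alpha+1),\qquad\beta:=\frac{2(3\alpha-1)}{\alpha-1}>6,\qquad\nu:=1+\kappa.$$
As verified in Section 7, the substitution
$$u(x,t)=-\frac{2\nu}{3}\,|x|^{-\alpha}\,w(|x|,\nu t)\,\frac{x}{|x|}\tag{1.6}$$
turns (1.1) into
$$\mathcal Pw:=r^\alpha w_t-(r^\alpha w_r)_r+\sigma r^{\alpha-2}w-ww_r=0,\qquad r>0,\ t>0,\tag{1.7}$$
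with no boundary condition at $r=0$. The data satisfy
$$w_0=r^\alpha v_0\quad\text{with an odd function }v_0\in C_c^\infty(\mathbb R).\tag{1.8}$$
Convergence of data will mean convergence of $v_0$ in $C_c^\infty(\mathbb R)$. We fix $M,b_0>0$ with $|w_0|\le\min\{M,b_0r^{\alpha+1}\}$. Energy and dissipation become
$$E(t):=\frac12\int_0^\infty r^\alpha w^2\,dr,\qquad D(t):=\int_0^\infty\big(r^\alpha w_r^2+\sigma r^{\alpha-2}w^2\big)\,dr.$$

An *energy solution* is a smooth solution of (1.7) which belongs to $C([0,\infty);L^2_{loc}((0,\infty)))$ and satisfies $w(\cdot,0)=w_0$, $\sup E<\infty$ and $\int_0^\infty D<\infty$. It is a *Leray–Hopf solution* if
$$E(t)+\int_s^tD\le E(s)\tag{1.9}$$
for $s=0$, almost every $s>0$, and all $t>s$. We call $w$ *regular* on a time interval if $r^{-\alpha-1}w$ is bounded there. We let $T_{max}$ be the supremum of all $T$ such that $w$ is regular on $[0,T]$.

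Equation (1.7) is a viscous conservation law with absorption. It has an $L^1$ contraction property in the spirit of Kruzhkov [13], provided that nothing is emitted from $r=0$ (Lemma 2.1). The inequality (1.9) only says that absorption outweighs emission on average, and so leaves room for a rapid alternation of the two. We exclude this by an interaction estimate of div–curl type (Lemma 3.1; compare [23], [8]).

The function $\beta r^{\alpha-1}$ is the singular steady state of [18]. A solution that blows up must reach it at every small radius (Corollary 4.3). A strictly larger solution dominates all small time translates of the first one, and therefore lies above $\beta r^{\alpha-1}$ throughout a space-time neighborhood of the singularity. An explicit subsolution then lifts $w(0,t)$ to a positive level (Lemmas 5.1 and 5.2). Its first stage is a lower bound of Baras–Goldstein type [2].

Three devices are adapted from Flüchter's work [6] on Dirac masses in the Keller–Segel system: comparison without a boundary condition at the degenerate endpoint, subsolutions whose front runs into that endpoint, and a singularly weighted estimate valid as long as the boundary value vanishes. The differential inequality in Lemma 5.3 goes back to Kaplan [12], and was used in [11] to prove blow-up. Threshold structures like that of Theorem 1.3 are known for nonlinear heat equations [7] and for the diffusive Hamilton–Jacobi equation [19].

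**Proposition 1.5.** *Assume (1.8). Then (1.7) has exactly one Leray–Hopf solution. It is bounded, smooth in $(0,\infty)\times[0,\infty)$, and regular for small and for large times. The limit $\theta(t):=\lim_{r\searrow0}w(r,t)\ge0$ exists for all $t\ge0$, and*
$$E(t)+\int_s^tD+\frac13\int_s^t\theta^3=E(s)\qquad\text{for all }0\le s<t.\tag{1.10}$$

**Proposition 1.6.** *Consider data as in (1.8).*

1. *The set of data with $T_{max}=\infty$ is open, and so is the set of data with $\int_0^\infty\theta^2>0$.*
2. *If $T_{max}(w_0)<\infty$, $\tilde w_0\ge w_0$ and $\tilde w_0\not\equiv w_0$, then for some $c>0$ the solution with datum $\tilde w_0$ satisfies $\tilde w\ge c$ for $0<r<c$ and $|t-T_{max}(w_0)|<c$.*
3. *If $0\le w_0\not\equiv0$, then $\{\lambda>0: T_{max}(\lambda w_0)=\infty\}=(0,\lambda_*)$ for some $\lambda_*\in(0,\infty)$, and the solution with datum $\lambda_*w_0$ has $\theta=0$ almost everywhere.*

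## 2 An $L^1$ comparison principle and existence

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\chi_\varepsilon(r):=\chi(r/\varepsilon),\qquad\langle f\rangle_\varepsilon:=\int_0^\infty f\chi_\varepsilon'\,dr,\qquad w_\pm:=\max\{\pm w,0\}.$$
Thus $\langle f\rangle_\varepsilon$ is an average of $f$ over $(\varepsilon,2\varepsilon)$. We call $w$ *source-free* if $\int\langle w_-^2\rangle_\varepsilon\,dt\to0$ as $\varepsilon\searrow0$ on each bounded time interval on which it is defined. For supersolutions, this property replaces a boundary condition.

**Lemma 2.1.** *Let $I=(0,R]$ with $R<\infty$, or $I=(0,\infty)$. Let*
$$\underline w,\overline w\in C^{2,1}(I\times(t_1,t_2])\cap C([t_1,t_2];L^2_{loc}(I))$$
*be such that $r^{\alpha-2}(\underline w^2+\overline w^2)$ is integrable in space-time near $r=0$, that $\overline w$ is source-free, and that $\mathcal P\underline w-\mathcal P\overline w\le f$ with $0\le f\in L^1(I\times(t_1,t_2))$. If $I=(0,R]$, assume $\underline w\le\overline w$ at $r=R$. If $I=(0,\infty)$, assume that $\int_Ir^\alpha(\underline w^2+\overline w_-^2)\,dr$ is bounded in time. Then for $t\in[t_1,t_2]$,*
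$$\int_Ir^\alpha(\underline w-\overline w)_+(r,t)\,dr\le\int_Ir^\alpha(\underline w-\overline w)_+(r,t_1)\,dr+\int_{t_1}^{t}\!\!\int_If.\tag{2.1}$$
*If $I=(0,R]$ and both functions are bounded, nonnegative and have limits $\underline\theta(t),\overline\theta(t)$ as $r\searrow0$, then $\frac12\int_{t_1}^t(\underline\theta^2-\overline\theta^2)_+$ may be added on the left of (2.1).*

Bounded functions satisfy the integrability hypothesis, because $\alpha>1$.

**Proof.** Let $Z:=\underline w-\overline w$, $B:=\frac12(\underline w+\overline w)$, $z:=Z_+$ and $q:=Bz$. Then
$$r^\alpha Z_t-(r^\alpha Z_r)_r+\sigma r^{\alpha-2}Z-(BZ)_r\le f.$$
Since $q=\frac12(\underline w^2-\overline w^2)$ where $z>0$, we also have
$$-\tfrac12\overline w_-^2\le q\le\tfrac12\underline w^2.\tag{2.2}$$
Multiply the differential inequality by $H'(Z)$, where $H$ is smooth and convex, vanishes on $(-\infty,0]$ and has $0\le H'\le1$. Using
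$$H'(Z)(BZ)_r=(BH(Z))_r+B_r\big(ZH'(Z)-H(Z)\big)$$
and letting $H$ approach the positive part, we obtain
$$r^\alpha z_t-(r^\alpha z_r)_r-q_r\le f$$
in distributions. If $I=(0,R]$, then $H(Z)=H'(Z)=0$ at $r=R$, so test functions need not vanish there.

We test with $\chi_\varepsilon\zeta$. If $I=(0,R]$, we take $\zeta\equiv1$. Otherwise we take $\zeta=\zeta_1(r/\rho)$ with $\rho>1$, where $\zeta_1$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and equal to $e^{-r}$ on $[2,\infty)$. This is allowed by (2.2) and $z\le|\underline w|+\overline w_-$. For small $\varepsilon$ we get
$$\Big[\int_Ir^\alpha z\chi_\varepsilon\zeta\Big]_{t_1}^t+\int_{t_1}^t\langle q\rangle_\varepsilon\le\int_{t_1}^t\!\!\int_I\Big(f+z(r^\alpha\chi_\varepsilon')'+z(r^\alpha\zeta')'-q\zeta'\Big).$$
The second term on the right is at most $C\int\!\int_\varepsilon^{2\varepsilon}r^{\alpha-2}z$. It tends to zero, since $r^{\alpha-2}z$ is integrable near $r=0$ by the Cauchy–Schwarz inequality. Moreover $\liminf\int\langle q\rangle_\varepsilon\ge0$ by (2.2). This proves (2.1) for $I=(0,R]$. Under the additional hypotheses, $q=\frac12(\underline w^2-\overline w^2)_+$, and dominated convergence gives the extra term.

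For $I=(0,\infty)$ we have $(r^\alpha\zeta')'\le C\rho^{-2}r^\alpha\zeta$ and $-q\zeta'\le C\rho^{-1-\alpha}r^\alpha\underline w^2$. Hence the bounded function $y:=\int_Ir^\alpha z\zeta$ satisfies
$$y(t)\le y(t_1)+\int_{t_1}^t\!\!\int_If+C\rho^{-2}\int_{t_1}^ty+C\rho^{-1-\alpha}.$$
Gronwall's lemma and the limit $\rho\to\infty$ give (2.1). ∎

We next split the energy according to the direction of the flow. Put
$$e_\pm:=\tfrac12r^\alpha w_\pm^2,\qquad d_\pm:=\mathbf 1_{\{\pm w>0\}}\big(r^\alpha w_r^2+\sigma r^{\alpha-2}w^2\big),\qquad Q_\pm:=r^\alpha w_\pm w_r+\tfrac13w_\pm^3.$$
Multiplying (1.7) by $\pm w_\pm$ gives
$$\partial_te_\pm+d_\pm=\pm\partial_rQ_\pm\qquad\text{a.e. in }(0,\infty)^2,\tag{2.3}$$
where $e_\pm$ is $C^1$ and $Q_\pm$ is locally Lipschitz.

**Lemma 2.2.** *Every energy solution satisfies $w\le M$, and for all $0\le s<t$,*
$$\Big[\int_0^\infty e_\pm\Big]_s^t+\int_s^t\!\!\int_0^\infty d_\pm=\mp\frac13\lim_{\varepsilon\searrow0}\int_s^t\langle w_\pm^3\rangle_\varepsilon.\tag{2.4}$$

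**Proof.** Since $\mathcal PM\ge0$, Lemma 2.1 gives $w\le M$. Now test (2.3) with $\chi_\varepsilon-\chi_\rho$, where $\rho\ge2\varepsilon$. The contribution of $r^\alpha w_\pm w_r$ is bounded by a multiple of the integral of $r^{\alpha-1}|ww_r|$ over $((\varepsilon,2\varepsilon)\cup(\rho,2\rho))\times(s,t)$. It vanishes as $\rho\to\infty$ and $\varepsilon\searrow0$, because $r^{\alpha-1}|ww_r|\le d_++d_-$. The cubic term at $r\sim\rho$ vanishes too, because $\sup_{r>1}w^2\le C(E+D)$ makes $|w|^3$ integrable over $(1,\infty)\times(s,t)$. The left side converges by monotone convergence. ∎

A solution is obtained by removing a neighborhood of the origin.

**Lemma 2.3.** *There is a source-free Leray–Hopf solution which is smooth in $(0,\infty)\times[0,\infty)$ and satisfies*
$$-\min\{M,b_0r^{\alpha+1}\}\le w\le M.\tag{2.5}$$

**Proof.** For large $j$, consider (1.7) on $(1/j,j)$ with zero boundary values and initial datum $\chi_{1/j}w_0$. This problem is uniformly parabolic, and its compatibility conditions hold to all orders. For functions $b=b(t)$ we have
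$$\mathcal P(br^{\alpha+1})=\big(b'-(\alpha+1)b^2\big)r^{2\alpha+1}.\tag{2.6}$$
Thus $M$ is a supersolution, while $-M$ and $-b_0r^{\alpha+1}$ are subsolutions. Classical theory [14] yields a global smooth solution $w_j$ satisfying (2.5). Testing by $w_j$ gives $E_j(t)+\int_0^tD_j\le E(0)$, where $E_j$ and $D_j$ are the energy and dissipation of $w_j$.

By interior Schauder estimates, a subsequence converges in $C^\infty_{loc}((0,\infty)\times[0,\infty))$ to an energy solution satisfying (2.5). In particular $w_-\to0$ uniformly as $r\searrow0$. So $w$ is source-free, and adding the two identities (2.4) gives (1.9) for all $s<t$. ∎

## 3 Uniqueness and the boundary value at the origin

To apply Lemma 2.1 to an arbitrary Leray–Hopf solution, we must show that it is source-free. We do this by testing the outgoing energy against the accumulated incoming energy.

**Lemma 3.1.** *Every Leray–Hopf solution is source-free.*

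**Proof.** Fix $T>0$. The functions $\frac13\langle w_+^3\rangle_\varepsilon$ are uniformly bounded, and by (2.4) their integrals over every interval converge. Hence they converge weakly-$*$ to some nonnegative $g\in L^\infty((0,T))$. Adding the identities (2.4) and using (1.9), we find
$$\lim_{\varepsilon\searrow0}\int_s^t\langle w_-^3\rangle_\varepsilon\le3\int_s^tg.\tag{3.1}$$
This holds first for $s=0$ and almost every $s$. It extends to all $0\le s<t\le T$ by approximating $s$ from below.

Let $G(r,t):=\int_0^re_+(\rho,t)\,d\rho$. Since $w\le M$, we have $0\le G\le Cr^{\alpha+1}$. Multiplying the identity for $e_+$ in (2.3) by $\chi_\varepsilon$, integrating over $(0,r)$ and letting $\varepsilon\searrow0$ shows that $G(r,\cdot)$ is locally absolutely continuous, with
$$G_t=Q_+-g(t)-\int_0^rd_+.$$
Consequently,
$$G_r=0\quad\text{and}\quad G_t\le-g(t)\qquad\text{a.e. in }\{w<0\}.\tag{3.2}$$

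Let $0<s<T$ and $2\varepsilon\le\delta$, and put $\psi:=\chi_\varepsilon-\chi_\delta$. We multiply the identity for $e_-$ by $\psi G$ and integrate over $(0,\infty)\times(s,T)$. Since $e_-$ and $Q_-$ vanish outside $\{w<0\}$, (3.2) gives
$$\int_s^Tg\int_0^\infty e_-\psi\le\int_0^\infty(e_-\psi G)(r,s)\,dr+\int_s^T\!\!\int_0^\infty Q_-G\,(\chi_\varepsilon'-\chi_\delta').$$
The part containing $\chi'_\varepsilon$ is $O(\varepsilon^{\alpha+1})$, by (3.1) and the integrability of $r^{\alpha-1}|ww_r|$. In the part containing $\chi_\delta'$, the cubic term is nonpositive. Letting $\varepsilon\searrow0$, we obtain
$$\int_s^Tg\int_0^\delta e_-\le C\delta^{\alpha+1}\Big(\int_0^{2\delta}e_-(r,s)\,dr+\int_s^T\!\!\int_\delta^{2\delta}r^{\alpha-1}|ww_r|\Big)=o(\delta^{\alpha+1}).$$
Put $m_\varepsilon:=\langle w_-^2\rangle_\varepsilon$. Since $m_\varepsilon\le C\varepsilon^{-\alpha-1}\int_0^{2\varepsilon}e_-$, it follows that
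$$\int_s^Tg\,m_\varepsilon\to0\qquad\text{as }\varepsilon\searrow0.\tag{3.3}$$

By Jensen's inequality, $m_\varepsilon^{3/2}\le\langle w_-^3\rangle_\varepsilon$. So (3.1) bounds $m_\varepsilon$ in $L^{3/2}((0,T))$ for small $\varepsilon$. Let $m\ge0$ be any weak limit point. Lower semicontinuity in (3.1), on arbitrary intervals, gives $m^{3/2}\le3g$ a.e., while (3.3) gives $gm=0$ a.e. Hence $m=0$, and $\int_0^Tm_\varepsilon\to0$. ∎

**Corollary 3.2.** *The Leray–Hopf solution is unique. Ordered data give ordered solutions, and any two solutions satisfy*
$$\int_0^\infty r^\alpha|w-\tilde w|(r,t)\,dr\le\int_0^\infty r^\alpha|w_0-\tilde w_0|\,dr.\tag{3.4}$$
*If a sequence of data converges, then the solutions converge boundedly and locally uniformly in $(0,\infty)\times[0,\infty)$.*

**Proof.** The first three claims follow from Lemmas 2.1 and 3.1. For the last one, $M$ can be chosen uniformly. Interior Schauder estimates give compactness, and (3.4) identifies the limit. ∎

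From now on, $w$ denotes this solution unless stated otherwise. The contraction property also yields its boundary value.

**Lemma 3.3.** *The limit $\theta(t)=\lim_{r\searrow0}w(r,t)\in[0,M]$ exists for every $t\ge0$, and (1.10) holds.*

**Proof.** Regard $w_0$ as a function independent of $t$. It is source-free, and by (1.8) the function $\mathcal Pw_0$ is bounded with bounded support. Lemma 2.1 with $f=|\mathcal Pw_0|$, applied in both orders, gives
$$\int_0^\infty r^\alpha|w(r,h)-w_0(r)|\,dr\le Ch.$$
Applying Lemma 2.1 to $w$ and its time translate by $h$, and using Fatou's lemma, we obtain $\int_0^\infty r^\alpha|w_t|\,dr\le C$ for every $t$.

Fix $t$ and let $F:=r^\alpha w_r+\frac12w^2$. Then $F_r=r^\alpha w_t+\sigma r^{\alpha-2}w$ is integrable near $r=0$, so $F$ has a limit $F_0$ as $r\searrow0$. Suppose that $\liminf_{r\searrow0}w<k<\limsup_{r\searrow0}w$. Then there are arbitrarily small radii with $w=k$ and $w_r\ge0$, and others with $w=k$ and $w_r\le0$. Therefore $F_0=k^2/2$. This cannot hold for all $k$ in an interval, so $\theta(t)$ exists.

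The bounds on $\theta$ follow from (2.5), and (1.10) follows from (2.4) by dominated convergence. ∎

## 4 Criteria for regularity

Our barriers rest on two computations. For $U=U(\xi)$ with $\xi=\ln r$,
$$\mathcal P(r^{\alpha-1}U)=-r^{2\alpha-3}\big\{U''+(3\alpha-3+U)U'-(\alpha-1)U(\beta-U)\big\}.\tag{4.1}$$
For a constant $K$ and $z=z(r,t)$,
$$\mathcal P(Kr^{\alpha-1}+z)=(\alpha-1)K(\beta-K)r^{2\alpha-3}+r^\alpha\Big\{z_t-z_{rr}-\frac{\alpha+K}{r}z_r+\frac{\sigma-K(\alpha-1)}{r^2}z\Big\}-zz_r.\tag{4.2}$$
We shall also use the identity $\sigma-\beta(\alpha-1)=2(\alpha-1)^2$.

For $\delta>0$ put
$$S_\delta:=\frac{4r^{\alpha+1}}{r^2+\delta},\qquad V_\delta:=\frac{\beta r^{\alpha-1+\mu}}{r^\mu+\delta},$$
where $\mu\in(0,1)$ is fixed with $\mu(\mu+3\alpha-3+\beta)\le(\alpha-1)\beta$.

For $V_\delta$ we have $U'=\mu U(1-U/\beta)$ and $U''\le\mu U'$, so (4.1) gives $\mathcal PV_\delta\ge0$. For $S_\delta$ we have $U'=2U(1-U/4)$ and $U''=(2-U)U'$. Allowing $\delta$ to depend on $t$, we find
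$$\mathcal PS_{\delta(t)}=r^{2\alpha-3}U^2\Big(\frac{\alpha+1}{2}-\frac{\delta'(t)}{4}\Big).\tag{4.3}$$

We first record that regular solutions are smooth across the origin.

**Lemma 4.1.** *If $w$ is regular on $[t_1,t_2]$, then $b(y,t):=|y|^{-\alpha-1}w(|y|,t)$ extends to a smooth solution of*
$$b_t=\Delta b+b\,y\cdot\nabla b+(\alpha+1)b^2\qquad\text{in }\mathbb R^{n+2}\times(t_1,t_2].\tag{4.4}$$

**Proof.** For $y\ne0$, (4.4) is equivalent to (1.7). The function $b$ is bounded, and $\nabla b\in L^2$ because $r^{n+1}b_r^2\le C(d_++d_-)$. Cutting off with $\chi_\varepsilon(|y|)$ shows that $b$ is a weak solution across $y=0$. Regarded as a linear equation, (4.4) has locally bounded coefficients, and parabolic regularity [14] applies. ∎

Staying below the singular steady state at one small radius suffices for regularity.

**Lemma 4.2.** *Let $0<r_0\le r_*:=b_0^{-1/2}$. If $w(r_0,t)<\beta r_0^{\alpha-1}$ for all $t\in[0,T]$, then $w$ is regular on $[0,T]$.*

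**Proof.** Choose $\delta\le r_0^\mu$ so small that $w\le V_\delta$ on $\{r_0\}\times[0,T]$. For $r\le r_0$,
$$w_0\le r^{\alpha-1}(r/r_0)^2\le\tfrac\beta2r^{\alpha-1}(r/r_0)^\mu\le V_\delta.$$
Lemma 2.1 gives $w\le V_\delta\le\beta\delta^{-1}r^{\alpha-1+\mu}$ in $(0,r_0]\times[0,T]$.

Next choose $r_1\le r_0$ with $\beta\delta^{-1}r_1^\mu\le2$. Then $w\le S_{r_1^2}$ at $r=r_1$, and $w_0\le r_1^{-2}r^{\alpha+1}\le S_{r_1^2}$ for $r\le r_1$. By (4.3) and Lemma 2.1, $w\le S_{r_1^2}$ in $(0,r_1]\times[0,T]$. Together with (2.5), this proves the claim. ∎

**Corollary 4.3.** *We have $T_{max}>0$. If $T_{max}<\infty$, then for each $r\in(0,r_*]$ there is $t_r\le T_{max}$ with $w(r,t_r)\ge\beta r^{\alpha-1}$, and $t_r\to T_{max}$ as $r\searrow0$.*

**Proof.** Since $w_0(r_*)\le r_*^{\alpha-1}$, continuity and Lemma 4.2 give $T_{max}>0$. If $t_r$ did not exist for some $r$, the same argument would give regularity beyond $T_{max}$. Finally, for each $T<T_{max}$ we have $w\le Cr^{\alpha+1}$ on $[0,T]$, so $t_r>T$ for small $r$. ∎

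Singularities disappear after a time that depends only on $n$ and $M$.

**Lemma 4.4.** *There is $T_1=T_1(n,M)$ such that $w$ is regular on $[T_1,\infty)$. If $w_0\le S_1$, then $T_{max}=\infty$.*

**Proof.** Define $R$ by $4R^{\alpha-1}=M$, and let
$$\vartheta(t):=(M^{1/\alpha}-ct)_+^\alpha,\qquad c:=\alpha^{-1}R^{-1-1/\alpha}.$$
For $r\le R$, Young's inequality gives
$$r^{\alpha-1}+\vartheta\ge r^{1-1/\alpha}\vartheta^{1-1/\alpha}\ge R^{-1-1/\alpha}r^2\vartheta^{1-1/\alpha}=-r^2\vartheta'.$$
Both $4(\alpha-1)(\beta-4)$ and $\sigma-4(\alpha-1)$ exceed $1$. So (4.2) yields
$$\mathcal P(4r^{\alpha-1}+\vartheta)\ge r^{\alpha-2}\big(r^{\alpha-1}+r^2\vartheta'+\vartheta\big)\ge0\qquad\text{for }r\le R.$$
This supersolution is at least $M$ at $t=0$ and at $r=R$. By Lemma 2.1 and (2.5), $w(r,T_0)\le4r^{\alpha-1}$ for all $r>0$, where $T_0:=M^{1/\alpha}/c$.

By (4.3), $S_{2(\alpha+1)(t-T_0)}$ is a solution that equals $4r^{\alpha-1}$ at $t=T_0$. On any bounded time interval it exceeds $M$ for large $r$. Lemma 2.1 shows that it dominates $w$ for $t>T_0$, and we may take $T_1:=T_0+1$. The last claim follows in the same way by comparison with $S_1$. ∎

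## 5 Formation of the energy sink

A solution that lies strictly above the singular steady state near the origin has a positive boundary value immediately afterwards.

**Lemma 5.1.** *Suppose that $w>\beta r^{\alpha-1}$ in $(0,r_1]\times[t_1,t_2]$. Then for each $\tau\in(t_1,t_2)$ there is $c>0$ such that $w\ge c$ in $(0,c]\times[\tau,t_2]$.*

**Proof.** Let $K\ge\beta$ and $\gamma\ge0$ satisfy
$$\gamma(\gamma-1+\alpha+K)=\sigma-K(\alpha-1).\tag{5.1}$$
We claim the following. If $w>Kr^{\alpha-1}$ in $(0,\rho]\times[s,t_2]$ and $s<s'<t_2$, then for some $c,R>0$,
$$w\ge Kr^{\alpha-1}+cr^\gamma\qquad\text{in }(0,R]\times[s',t_2].\tag{5.2}$$

To see this, let $N:=1+\alpha+K+2\gamma$, and choose $R\le\rho$ with $R^2<2N(s'-s)$. Put
$$p:=r^2+2N(t-s)-R^2,\qquad z:=\varepsilon r^\gamma p_+^3.$$
We have $p_t=p_{rr}+\frac{N-1}{r}p_r$. By (5.1), the expression in braces in (4.2) therefore equals
$$\varepsilon r^\gamma\Big(\partial_t-\partial_r^2-\frac{N-1}{r}\partial_r\Big)p_+^3=-24\,\varepsilon r^{\gamma+2}p_+\le0.$$
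Since $K\ge\beta$ and $zz_r\ge0$, it follows that $Kr^{\alpha-1}+z$ is a subsolution. At $t=s$ we have $z=0$ for $r\le R$. For small $\varepsilon>0$ the subsolution also lies below $w$ on the compact set $\{R\}\times[s,t_2]$. Lemma 2.1 gives $w\ge Kr^{\alpha-1}+z$. As $p\ge2N(s'-s)-R^2>0$ for $t\ge s'$, this proves (5.2).

We use the claim twice. For $K=\beta$, (5.1) reads
$$\gamma(\gamma-1+\alpha+\beta)=2(\alpha-1)^2.$$
This has a root $\gamma\in(0,\alpha-1)$, since the left side is larger than the right side at $\gamma=\alpha-1$. Hence $r^{1-\alpha}w\to\infty$ as $r\searrow0$, uniformly for $t\in[\frac{t_1+\tau}{2},t_2]$. On this interval the hypothesis of the claim thus holds with $K=\sigma/(\alpha-1)>\beta$ and $\gamma=0$. Now (5.2) with $s'=\tau$ is the assertion. ∎

Comparison with time translates supplies the hypothesis of Lemma 5.1.

**Lemma 5.2.** *Let $T:=T_{max}(w_0)<\infty$, $\tilde w_0\ge w_0$ and $\tilde w_0\not\equiv w_0$. Then there is $c>0$ such that $\tilde w\ge c$ for $0<r<c$ and $|t-T|<c$.*

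**Proof.** By Corollary 3.2 and the strong maximum principle, $\tilde w>w$ in $(0,\infty)^2$. Choose $t_0\in(0,T/2)$ such that both solutions are regular on $[0,2t_0]$, and let $b,\tilde b$ be as in Lemma 4.1. The strong maximum principle for the difference of two solutions of (4.4) gives $\tilde b(\cdot,t_0)>b(\cdot,t_0)$ in all of $\mathbb R^{n+2}$, including $y=0$.

By uniform continuity there is $h_0\in(0,t_0/2)$ such that for all $|h|\le h_0$,
$$b(y,t_0+h)<\tilde b(y,t_0)\quad\text{for }|y|\le1,\qquad w(1,t+h)<\tilde w(1,t)\quad\text{for }t\in[t_0,T+t_0].$$
Lemma 2.1 and the strong maximum principle yield
$$w(r,t+h)<\tilde w(r,t)\qquad\text{for }0<r\le1,\ t\in[t_0,T+t_0],\ |h|\le h_0.\tag{5.3}$$

By Corollary 4.3 there is $r_1\in(0,1)$ such that $t_r\in[T-\frac{h_0}{2},T]$ for all $r\le r_1$. For such $r$ and $|t-T|\le\frac{h_0}{2}$, we may take $h=t_r-t$ in (5.3). This gives
$$\tilde w(r,t)>w(r,t_r)\ge\beta r^{\alpha-1}.$$
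Lemma 5.1 completes the proof. ∎

A weighted functional shows that $\theta$ depends continuously on the data, and that large data force $\theta\not\equiv0$. Let $\psi(r):=(1-r^{\alpha-1})_+^4$.

**Lemma 5.3.** *For each $t>0$, $\int_0^t\theta^2$ depends continuously on $w_0$. Moreover, there is $C_*=C_*(n)$ such that if $\theta=0$ a.e. in $(0,\infty)$, then*
$$\int_0^\infty r^\alpha w_0(r)\,\psi(r/R)\,dr\le C_*R^{2\alpha}\qquad\text{for all }R>0.\tag{5.4}$$

**Proof.** Let $Y(t):=\int_0^1r^\alpha w\psi\,dr$ and $\Psi:=(r^\alpha\psi')'-\sigma r^{\alpha-2}\psi$. On $(0,1)$ we have
$$\psi'=-4(\alpha-1)r^{\alpha-2}(1-r^{\alpha-1})^3,\qquad|\Psi|\le Cr^{\alpha-2}(1-r^{\alpha-1})^2.$$
Since $\alpha>1$, the functions $\psi'$, $\Psi$, $\Psi^2/|\psi'|$ and $r^{2\alpha}\psi^2/|\psi'|$ are all integrable on $(0,1)$.

Test (1.7) with $\psi\chi_\varepsilon$. The diffusive terms containing derivatives of $\chi_\varepsilon$ are $O(\varepsilon^{\alpha-1})$, and we obtain
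$$Y(t)-Y(0)+\frac12\int_0^t\theta^2=\int_0^t\!\!\int_0^1\Big(\frac12w^2|\psi'|+w\Psi\Big).\tag{5.5}$$
The continuity assertion follows from Corollary 3.2 and dominated convergence.

If $\theta=0$ a.e., then (5.5) and the inequalities of Young and Cauchy–Schwarz give
$$Y'\ge\frac14\int_0^1w^2|\psi'|-\int_0^1\frac{\Psi^2}{|\psi'|}\ge c_1Y^2-c_2,$$
with $c_1,c_2>0$ depending only on $n$. Since $Y$ is bounded by (2.5), necessarily $Y(0)\le C_*:=(c_2/c_1)^{1/2}$. Applying this to the Leray–Hopf solution $R^{1-\alpha}w(Rr,R^2t)$ yields (5.4). ∎

## 6 Size of the loss and nonuniqueness

To estimate the loss from below, we compare with an explicit inviscid flow that carries all of its energy into the origin.

**Lemma 6.1.** *For each $\eta\in(0,1)$ there is $w_0\not\equiv0$ as in (1.8) with $\frac13\int_0^1\theta^3\ge(1-\eta)E(0)$.*

**Proof.** For $\tau,\delta\in(0,1)$ put
$$\underline\theta(t):=\frac{1}{(\alpha+1)(\tau+t)},\qquad\theta_0:=\underline\theta(0),\qquad\underline w:=\underline\theta(t)(1-r^{\alpha+1}).$$
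Choose $\phi\in C_c^\infty((0,1))$, $\phi\not\equiv0$, with $0\le\phi\le1-r^{\alpha+1}$ and $\int_0^1r^\alpha(1-r^{\alpha+1}-\phi)\le\delta$. Let $w_0:=\theta_0\phi$. Then $w\ge0$, and
$$E(0)\le\overline E:=\frac{\theta_0^2}{6(\alpha+1)},\qquad\frac13\int_0^1\underline\theta^3\ge(1-\tau^2)\overline E.$$

A direct computation gives $\mathcal P\underline w=\sigma r^{\alpha-2}\underline\theta$. As $\underline w(1,t)=0$, the last part of Lemma 2.1 yields
$$\frac12\int_0^1(\underline\theta^2-\theta^2)_+\le\theta_0\delta+\frac{2\alpha}{\alpha-1}\ln\Big(1+\frac1\tau\Big).$$
Using $\underline\theta^3-\theta^3\le\frac32\theta_0(\underline\theta^2-\theta^2)_+$, we conclude that
$$\frac13\int_0^1\theta^3\ge\overline E\Big\{1-\tau^2-6(\alpha+1)\delta-C(n)\,\tau\ln\Big(1+\frac1\tau\Big)\Big\}.$$
It remains to take $\tau$ and $\delta$ small. ∎

If (1.9) is required only for $s=0$, part of the lost energy can be emitted again.

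**Lemma 6.2.** *Let $w_0\ge0$ and $\Lambda:=\frac13\int_0^\infty\theta^3>0$. Let $T_1$ be as in Lemma 4.4, and put $J:=(T_1+1,T_1+2)$. For each $k_0\in(0,\Lambda^{1/3}]$ there is a bounded energy solution $\hat w$ with datum $w_0$ which satisfies (1.9) for $s=0$ and all $t>0$, as well as*
$$\int_J\langle|\hat w+k_0|\rangle_\varepsilon\,dt\to0\qquad\text{as }\varepsilon\searrow0.\tag{6.1}$$

**Proof.** Choose $k\in C_c^\infty((T_1,T_1+3))$ with $0\le k\le k_0$ and $k=k_0$ on $J$. Let $\hat w_j$ solve the approximate problem from Lemma 2.3, now with the boundary value $-k(t)$ at $r=1/j$. Then $\hat w_j=w_j$ for $t\le T_1$. The classical comparison principle and (2.6) give
$$-k_0\le\hat w_j\le w_j,\qquad\hat w_j\ge-\frac{r^{\alpha+1}}{(\alpha+1)(t-T_1-3)}\quad\text{for }t>T_1+3.\tag{6.2}$$

Let $\zeta:=1-\chi$, and test the equation with $\hat w_j+k\zeta$, which vanishes at both endpoints. Writing $\hat E_j,\hat D_j$ for the energy and dissipation of $\hat w_j$, we get
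$$\frac{d}{dt}\Big(\hat E_j+k\int r^\alpha\hat w_j\zeta\Big)+\hat D_j=\int\hat w_j\Big(k'r^\alpha\zeta+k(r^\alpha\zeta')'-\sigma kr^{\alpha-2}\zeta\Big)-\frac k2\int\hat w_j^2\zeta'-\frac{k^3}{6}.$$
The right side is bounded uniformly in $j$ and vanishes for $t\notin(T_1,T_1+3)$. Hence a subsequence converges to a bounded energy solution $\hat w$. This solution equals $w$ for $t\le T_1$ and inherits (6.2).

For $t\le T_1$, the inequality (1.9) with $s=0$ is clear. Since $\theta=0$ after time $T_1$, the whole loss $\Lambda$ occurs before that time. Thus (1.10), (2.4) and (6.2) give, for $t>T_1$,
$$\hat E(t)+\int_0^t\hat D\le E(0)-\Lambda+\frac13\lim_{\varepsilon\searrow0}\int_{T_1}^t\langle\hat w_-^3\rangle_\varepsilon\le E(0)-\Lambda+k_0^3\le E(0).$$

It remains to prove (6.1). For $t\in J$, the function $\hat w_j(\cdot,t)$ attains its minimum $-k_0$ at $r=1/j$. There we have $r^\alpha\hat w_{jr}+\frac12\hat w_j^2\ge\frac12k_0^2$. Testing by $\zeta$ therefore gives $\Phi[\hat w_j]\ge\frac12k_0^2$, where
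$$\Phi[v]:=-\Big[\int r^\alpha v\zeta\Big]_{T_1+1}^{T_1+2}+\int_J\!\int\Big(v\big((r^\alpha\zeta')'-\sigma r^{\alpha-2}\zeta\big)-\frac12v^2\zeta'\Big)$$
and $\hat w_j$ is extended by zero. By dominated convergence, $\Phi[\hat w]\ge\frac12k_0^2$.

On the other hand, testing the equation for $\hat w$ by $\zeta\chi_\varepsilon$ shows that
$$\Phi[\hat w]=\frac12\lim_{\varepsilon\searrow0}\int_J\langle\hat w^2\rangle_\varepsilon.$$
Since $-k_0\le\hat w\le w\le Cr^{\alpha+1}$ for $t\in J$, this forces (6.1). ∎

## 7 Proofs of the main results

We first assemble the scalar statements.

**Proof of Proposition 1.5.** Existence, boundedness and smoothness are given by Lemma 2.3, and uniqueness by Corollary 3.2. Lemma 3.3 provides $\theta$ and (1.10). Regularity for small and large times follows from Corollary 4.3 and Lemma 4.4. ∎

**Proof of Proposition 1.6.** (1) The second set is open by Lemma 5.3. Suppose that $T_{max}(w_0)=\infty$. Choose $M$ and $b_0$ valid for all nearby data, and let $T_1$ be as in Lemma 4.4. For some small $r_0\le r_*$ we have $w(r_0,t)\le r_0^{\alpha-1}$ on $[0,T_1]$. By Corollary 3.2, solutions with nearby data are smaller than $\beta r_0^{\alpha-1}$ on $\{r_0\}\times[0,T_1]$. They are regular on $[0,T_1]$ by Lemma 4.2, and on $[T_1,\infty)$ by Lemma 4.4.

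(2) This is Lemma 5.2.

(3) The set in question contains all small $\lambda$ by Lemma 4.4. It is an interval by comparison, and it is open by (1). It is bounded by (5.4), applied with $R$ larger than the support of $w_0$, because $T_{max}=\infty$ implies $\theta\equiv0$. Letting $\lambda\nearrow\lambda_*$ in the continuity assertion of Lemma 5.3 gives $\theta=0$ a.e. for $\lambda=\lambda_*$. ∎

It remains to return to the vector field.

**Proof of Theorem 1.2.** For $u=-V(r,t)x/r$ with $r=|x|$, we have
$$(u\cdot\nabla)u=\tfrac12\nabla|u|^2=VV_r\frac xr,\qquad\operatorname{div}u=-V_r-\frac{3\alpha}{r}V,\qquad\Delta u=\nabla\operatorname{div}u.$$
So for $x\ne0$, the system (1.1) reads
$$V_t=\nu\Big(V_{rr}+\frac{3\alpha}{r}V_r-\frac{3\alpha}{r^2}V\Big)+\frac32\Big(VV_r+\frac\alpha rV^2\Big).$$
Under (1.6), this is (1.7), and data as in (1.2) correspond to data as in (1.8).

Moreover $|\nabla u|^2=V_r^2+3\alpha r^{-2}V^2$. Hence $\|\nabla u\|_2$ is finite exactly when $D$ is. In that case integration by parts gives, with $c_0:=\omega_n(2\nu/3)^2$,
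$$\tfrac12\|u(t)\|_2^2=c_0E(\nu t),\qquad\|\nabla u(t)\|_2^2=\|\operatorname{div}u(t)\|_2^2=c_0D(\nu t).\tag{7.1}$$

Let $u$ be a radial weak solution. Locally in $r>0$, the function $w$ lies in $L^\infty_tL^2_r\cap L^2_tH^1_r\subset L^4_tL^\infty_r$, and $w_t\in L^2_tH^{-1}_r$. Thus $w\in C([0,\infty);L^2_{loc})$. We may regard (1.7) as a linear equation with the subcritical drift $r^{-\alpha}w$. Then [14, Chapters III and IV] gives local Hölder continuity, and hence smoothness, for $r,t>0$. So $w$ is an energy solution.

Conversely, an energy solution defines a radial weak solution. Indeed, the nonlinear terms in (1.1) are locally integrable, and the origin is removed with the cut-off $\chi_\varepsilon(|x|)$, whose gradient tends to zero in $L^2(\mathbb R^n)$. By (7.1), the inequalities (1.3) and (1.9) correspond to each other.

Proposition 1.5 and Lemma 4.1 now give existence, uniqueness, smoothness and the bound on $|x|^{\alpha}|u|$, with $\Theta(t)=\frac{2\nu}{3}\theta(\nu t)$. The global energy balance follows from (1.10) and
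$$\frac{c_0}{3}\int_{\nu s}^{\nu t}\theta^3=\frac{\omega_n}{2}\int_s^t\Theta^3.$$

The left side of (1.4) vanishes classically for $x\ne0$. Test it with $\varphi\chi_\varepsilon(|x|)$, where $\varphi\in C_c^\infty(\mathbb R^n\times(0,\infty))$. The terms containing both $\nabla u$ and $\nabla\chi_\varepsilon$ vanish in the limit, because $|u||\nabla u|/|x|$ is integrable. The only other term containing $\nabla\chi_\varepsilon$ satisfies
$$\frac12\iint|u|^2u\cdot\nabla\chi_\varepsilon\,\varphi\to-\frac{\omega_n}{2}\int\Theta(t)^3\varphi(0,t)\,dt.\tag{7.2}$$
This proves (1.4). ∎

**Proof of Theorem 1.3.** Regularity of $w$, together with (2.5), implies boundedness of $u$. If $T_{max}<\infty$, then $r^{-\alpha}w(r,t_r)\ge\beta/r$ by Corollary 4.3. Hence $u$ blows up exactly when $T_{max}<\infty$, and it does so at time $T_{max}/\nu$.

The condition $x\cdot u_0\le0$ means $w_0\ge0$. Let $\lambda_*$ be as in Proposition 1.6(3). Assertions 1 and 2 follow from that proposition, Lemmas 4.1 and 4.4, and Theorem 1.2. For $\lambda>\lambda_*$, Proposition 1.6(2) applied to $\lambda_*w_0$ and $\lambda w_0$ gives (1.5). Thus $\Theta\ge c$ on an interval, and $u^\lambda$ violates the energy equality. Any radial weak solution satisfying the energy equality would be a Leray–Hopf solution and so would coincide with $u^\lambda$. Therefore none exists.

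The exceptional set in the last assertion is the complement of the two open sets in Proposition 1.6(1), so it is closed. By Proposition 1.6(2), adding an arbitrarily small, nontrivial, inward pointing radial field to any of its elements gives a datum outside the set. Hence its interior is empty. ∎

**Proof of Theorem 1.4.** The first part follows from Lemma 6.1 and (7.1). For the second, Lemma 6.2 provides a radial weak solution satisfying (1.3) with $s=0$ for each $k_0\in(0,\Lambda^{1/3}]$. By (6.1), different values of $k_0$ give different solutions. Repeating the computation (7.2) with (6.1) shows that, for $\nu t\in J$, the left side of (1.4) equals the positive measure $\frac{\omega_n}{2}(2\nu k_0/3)^3\delta_0$. The local energy inequality requires this distribution to be nonpositive, so it fails. ∎
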